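\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}
\newtheorem{que}[thm]{Question}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
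\newcommand{\eps}{\varepsilon}

\title{Polynomial curves, cones and log-terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification}: 14B05, 14E30, 14R05, 14R20.\\
\mbox{\hspace{11pt}}{\it Key words}: affine variety, polynomial curve,
$L^2$-plurigenera, logarithmic Kodaira dimension, log-terminal singularity,
$\C^*$-action, $\C_+$-action}


\begin{document}

\begin{abstract}
Let $p$ be an isolated singular point of a normal affine variety $V$.
We show that every polar part of a pluricanonical form at $p$ is realized by a
global form with logarithmic poles at infinity. Hence all $L^2$-plurigenera of
$p$ vanish if a general point of $V$ lies on a polynomial curve avoiding $p$.
This answers a question of Flenner and Zaidenberg. We then prove a structure
theorem: if $p$ is $\Q$-Gorenstein and not log-terminal, then either
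$V\setminus\{p\}$ is of log-general type or $p$ is the vertex of a
quasihomogeneous cone mapping birationally to $V$.
\end{abstract}

\maketitle
{\footnotesize \tableofcontents}

\section*{Introduction}

By a theorem of Halphen \cite{Ha}, the equation
$$x^a+y^b+z^c=0,\qquad 1/a+1/b+1/c\le 1,$$
cannot be solved by coprime polynomials other than constants. Flenner and
Zaidenberg \cite{FlZa} found the reason in the singularity of this surface at
the origin. Let $V$ be a normal affine variety over $\C$ of dimension $n\ge2$
with an isolated singular point $p$, and consider the condition
\begin{enumerate}
\item[$(*)$] a general point of $V$ lies on a {\em polynomial curve} in
$V\setminus\{p\}$, i.e.\ on the image of a non-constant morphism
$\C\to V\setminus\{p\}$.
\end{enumerate}
They showed that $(*)$ forces all of Watanabe's $L^2$-plurigenera
$\delta_m(V,p)$ to vanish in two cases: when $V$ is quasihomogeneous with
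isolated singularities \cite[1.21]{FlZa}, and when $V$ is a surface
\cite[2.1]{FlZa}. The first proof uses the grading, and the second one a
theorem of Miyanishi \cite{Mi} on surfaces containing a cylinder. They asked
whether the conclusion holds for every $V$ \cite[Question 2.5]{FlZa}. Our first
result says that it does. Here $\bar k$ is the logarithmic Kodaira dimension.

\begin{thm}\label{A}
If $\delta_m(V,p)\ne0$ for some $m\ge1$, then $\bar k(V\setminus\{p\})\ge0$.

Consequently, if $(*)$ holds, for instance if $V$ admits a non-trivial
$\C_+$-action, then $\delta_m(V,p)=0$ for all $m\ge1$. If in addition $(V,p)$
is $\Q$-Gorenstein, then it is log-terminal.
\end{thm}

We deduce this from a theorem of Mittag-Leffler type, which holds without any
assumption on the isolated singularity (see Theorem \ref{ML}).

\begin{thm}\label{B}
For every $m\ge1$ and every $m$-canonical form $\eta_p$ on a punctured
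neighborhood of $p$ there is an $m$-canonical form $\eta$ on $V\setminus\{p\}$,
with at most logarithmic poles at infinity, such that $\eta-\eta_p$ is $L^2$
at $p$.
\end{thm}

One then wants to know how small $\bar k(V\setminus\{p\})$ can be. By a
{\em cone} we mean a normal affine variety $W=\Spec R$ with a grading
$R=\bigoplus_{j\ge0}R_j$, $R_0=\C$, or equivalently with a good $\C^*$-action.
We call $V$ {\em conical at $p$} if there is a birational morphism
$\varphi:W\to V$ from a cone which maps a Zariski neighborhood of the vertex
isomorphically onto a neighborhood of $p$, sending the vertex to $p$. Our main
result shows that the quasihomogeneous varieties of \cite{FlZa} are the only
source of exceptions to log-general type (see Theorem \ref{pairs}).

\begin{thm}\label{C}
Suppose that $(V,p)$ is $\Q$-Gorenstein and not log-terminal. Then exactly one
of the following holds.
\begin{enumerate}
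\item[(i)] $V\setminus\{p\}$ is of log-general type, i.e.\
$\bar k(V\setminus\{p\})=n$.
\item[(ii)] $V$ is conical at $p$.
\end{enumerate}
In case {\rm (ii)}, $\bar k(V\setminus\{p\})$ equals $0$ if $(V,p)$ is
log-canonical and $n-1$ otherwise. If in this case $V\setminus\{p\}$ is smooth,
then $V$ contains a Zariski open cone with vertex $p$; if moreover $\Cl V$ is a
torsion group, then $V$ itself is a cone.
\end{thm}

Thus a numerical condition produces a $\C^*$-action. The $\Q$-Gorenstein
assumption cannot be omitted (Example \ref{nonG}). We prove the theorem for
pairs, so that it also applies to singular divisors in smooth varieties. In
affine space it yields a rectification theorem in the spirit of the theorem of
Lin and Zaidenberg \cite{LiZa} on simply connected plane curves.

\begin{thm}\label{D}
Let $F=\{f=0\}\subseteq\C^n$ be a reduced hypersurface which has an isolated
singular point with log-canonical threshold $<1$. Then
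$\bar k(\C^n\setminus F)<n$ if and only if a polynomial automorphism of $\C^n$
transforms $f$ into a weighted homogeneous polynomial with positive weights.
\end{thm}

As an illustration, let us add to Halphen's equation arbitrary terms of higher
weight. The $\C^*$-action is lost, but by Theorem \ref{A} the polynomial
solutions without a common zero still do not cover a dense open subset. If the
new singularity is not quasihomogeneous, then by Theorem \ref{C} its complement
is even of log-general type. The same holds in any number of variables (Example
\ref{fermat}).

The proofs use the minimal model program. On a resolution of a compactification
of $V$, the boundary of $V\setminus\{p\}$ has two disjoint parts, one over $p$
and one at infinity. We direct the program so that every contracted curve meets
the part at infinity. The connectedness theorem of Koll\'ar and Shokurov then
keeps all birational steps away from the part over $p$.

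These ideas have several predecessors. Surfaces with $\bar k=-\infty$ and
disconnected boundary were described by Miyanishi and Tsunoda \cite{MiTs}, and
Palka \cite{Pa} showed that $\Q$-homology planes with a non-quotient
singularity are quotients of cones. Ishii \cite{Is} found cone structures on
quasi-Gorenstein Fano threefolds with isolated non-rational points. The fact
that a disconnected boundary of a log Calabi-Yau pair comes from two sections
of a $\pP^1$-fibration goes back to Shokurov; see \cite{Fu1, KoKo} and, for
later developments, \cite{HaHa, Bi}. Lemma \ref{sections} repeats that
argument. The use of the ample divisor at infinity to run the program for an
affine variety is an observation of Gongyo \cite[Prop.\ 4.1]{Fu2}. For $m=1$,
Theorem \ref{B} is a standard consequence of vanishing theorems.

\section{Pluricanonical forms on affine varieties}

\subsection{Preliminaries: plurigenera and minimal models}
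All varieties are irreducible and defined over $\C$. For singularities of
pairs we follow \cite{KoMo}, with the abbreviations klt, dlt and lc. The locus
where a pair $(X,B)$ is not klt is denoted by $\Nklt(X,B)$.

\begin{sit}\label{delta}
Let $p$ be an isolated singular point of a normal variety $V$, and let
$\sigma:Y\to V$ be a resolution such that $E=\sigma^{-1}(p)_{\rm red}$ is a
divisor with simple normal crossings (an SNC divisor). The stalk
$\omega^{[m]}_{V,p}$ consists of the rational $m$-canonical forms that are
regular on a punctured neighborhood of $p$. Such a form is {\em $L^2$} if its
poles along $E$ have order at most $m-1$. These forms make up a submodule
$\cL^{2,m}_{V,p}$ independent of $\sigma$, and \cite{KiWa}
$$\delta_m(V,p)=\dim_\C\ \omega^{[m]}_{V,p}/\cL^{2,m}_{V,p}\,.$$
If $(V,p)$ is {\em $\Q$-Gorenstein}, by which we only mean that $K_V$ is
$\Q$-Cartier at $p$, then all $\delta_m(V,p)$ vanish if and only if $(V,p)$ is
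log-terminal; see \cite[1.1]{FlZa}. As in \cite[1.6]{FlZa}, the logarithmic
Kodaira dimension of a singular variety is that of a resolution.
\end{sit}

\begin{sit}\label{steps}
A {\em step} of the minimal model program (MMP) for an lc pair consists of the
birational contraction $f:X\to Z$ of an extremal ray and a small morphism
$X^+\to Z$, possibly an isomorphism. We do not require $X$ to be
$\Q$-factorial, but if it is then so is $X^+$. The map $X\dashrightarrow X^+$
is an isomorphism over every open subset of $Z$ over which $f$ is one.

The transform $M^+$ of a $\Q$-Cartier divisor $M$ is $\Q$-Cartier. If $-M$ is
$f$-nef, then by the negativity lemma \cite[3.39]{KoMo}
\begin{equation}\label{neg}
\alpha^*M\ \ge\ \beta^*M^+
\end{equation}
on a common resolution $\alpha:\tilde X\to X$, $\beta:\tilde X\to X^+$, the
difference being $\beta$-exceptional. We then call the step
{\em $M$-non-positive}. We usually denote a divisor and its transforms by the
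same letter.
\end{sit}

Besides the base point free theorem and the Kawamata-Viehweg vanishing theorem
\cite[1-2-5, 1-2-6]{KMM}, we use the following results. In (a) and (b), $X$ is
projective over a normal quasiprojective variety $T$, and all notions are
relative to $T$.

\begin{prop}\label{mmp}
{\rm (a) (\cite[Thm.\ 1.2, Cor.\ 1.4.2]{BCHM})} Let $(X,B)$ be a $\Q$-factorial
klt pair with $B$ a big $\Q$-divisor. Then its log-canonical algebra is finitely
generated. If $G\ge0$, the pair $(X,B+G)$ is klt and $K_X+B+G$ is nef, then the
$(K_X+B)$-MMP with scaling of $G$ terminates, either with a model on which
$K+B$ is nef or with a Mori fiber space.

{\rm (b) (Hashizume-Hu \cite[Thm.\ 1.7]{HaHu})} Let $(X,B)$ be an lc pair such
that $K_X+B$ is not pseudoeffective. Let $G\ge0$ be ample, with $(X,B+G)$ lc and
$K_X+B+G$ nef. Then some $(K_X+B)$-MMP with scaling of $G$ terminates with a
Mori fiber space.

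{\rm (c) (Odaka-Xu \cite[Thm.\ 1.1]{OdXu})} Let $\Delta$ be a $\Q$-divisor with
coefficients in $[0,1]$ on a normal variety $V$ such that $K_V+\Delta$ is
$\Q$-Cartier. Let $Y\to V$ be a log resolution, and let $\Delta_Y$ be the sum of
the strict transform of $\Delta$ and the reduced exceptional divisor. Then the
log-canonical algebra of $(Y,\Delta_Y)$ over $V$ is finitely generated.

{\rm (d) (Hacon, see \cite[Thm.\ 3.1]{KoKo})} For every projective lc pair
$(X,B)$ there is a projective birational morphism $h:X'\to X$ from a
$\Q$-factorial dlt pair $(X',B')$ such that $K_{X'}+B'=h^*(K_X+B)$ and all
$h$-exceptional divisors have coefficient $1$ in $B'$.

{\rm (e) (Koll\'ar-Shokurov \cite[17.4]{FA})} Let $f:X\to Z$ be a projective
surjective morphism of normal varieties with connected fibers. If $B\ge0$ and
$-(K_X+B)$ is $\Q$-Cartier, $f$-nef and $f$-big, then the intersection of
$\Nklt(X,B)$ with any fiber of $f$ is connected.
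\end{prop}

\subsection{Contractions that are positive at infinity}

\begin{defi}
A quadruple $(X,B,H,C)$ is called {\em split} if $(X,B)$ is a projective lc
pair, $H$ is an effective $\Q$-Cartier divisor supported in $\lfloor B\rfloor$,
and $C$ is a non-empty closed subset such that
$$\Nklt(X,B)=\Supp H\cup C\qquad\mbox{and}\qquad \Supp H\cap C=\emptyset .$$
\end{defi}

\begin{lem}\label{key}
Let $(X,B,H,C)$ be split. Let $f:X\to Z$ be an extremal contraction in the MMP
of some lc pair on $X$, and suppose that $H$ is $f$-ample and $-(K_X+B)$ is
$f$-nef. Then the following hold.
\begin{enumerate}
\item[(a)] If $\dim Z<\dim X$, then $K_X+B$ is numerically trivial over $Z$.
\item[(b)] If $f$ is birational, then the step $X\dashrightarrow X^+$ is an
isomorphism near $C$, and the transform of $(X,B,H,C)$ is again split.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $-(K_X+B)$ is $f$-big, and let $F$ be a fiber meeting $C$. By
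\ref{mmp}(e), $F$ does not meet $\Supp H$. As $H$ is ample on $F$, this fiber
is a point. Thus $f$ is birational, and it is an isomorphism over a
neighborhood of $f(C)$. This proves (a), since otherwise $-(K_X+B)$ would be
$f$-ample. It also proves the first part of (b).

The step is $(K_X+B)$-non-positive and $(-H)$-non-positive. By \eqref{neg},
$(X^+,B^+)$ is lc, and a divisorial valuation $v$ with discrepancy $-1$ for
$(X^+,B^+)$ has discrepancy $-1$ for $(X,B)$. If its center on $X$ is not in
$C$, then $v(H)>0$. Applying \eqref{neg} to $-H$ gives $v(H^+)\ge v(H)>0$.
Hence $\Nklt(X^+,B^+)\subseteq\Supp H^+\cup C$. The other conditions are clear.
\end{proof}

\subsection{Forms with prescribed polar parts}

\begin{nota}\label{comp}
Let $V$ be a normal affine variety of dimension $n\ge2$ and let $P\subseteq V$
be a non-empty finite set. Let $\bar V$ be the normalization of a projective
closure of $V$. Then $\bar V\setminus V$ is the support of an effective ample
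Cartier divisor $H_0$. Let $\sigma:Y\to\bar V$ be a projective resolution such
that
$$D=\sigma^{-1}(\bar V\setminus V)_{\rm red}\qquad\mbox{and}\qquad
E=\sigma^{-1}(P)_{\rm red}$$
are SNC divisors. The divisor $H=\sigma^*H_0$ is effective, semiample and big,
and its support is $D$.
\end{nota}

Theorem \ref{B} is the case $P=\{p\}$ of the following result.

\begin{thm}\label{ML}
If $P$ consists of isolated singular points of $V$, then for every $m\ge1$ the
natural map
$$H^0\big(Y\setminus E,\ \cO_Y(mK_Y+mD)\big)\ \longrightarrow\
\bigoplus_{p\in P}\ \omega^{[m]}_{V,p}/\cL^{2,m}_{V,p}$$
is surjective.
\end{thm}

The proof is given after Lemmas \ref{lift} and \ref{van}. We fix $m$, and we
may assume that the target is not zero.

\begin{sit}\label{pert}
Both sides are independent of $\sigma$. So we may suppose that, near $P$, the
map $\sigma$ is composed of blowups with centers over $P$. Then there is an
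effective divisor $E'$ with support $E$ such that $\cO_Y(-E')$ is
$\sigma$-generated. For a large integer $a$ the divisor $A=aH-E'$ is base point
free and big. Choose a rational number $t>0$ so small that all coefficients of
$mtaH$ and of $mtE'$ are less than $1$, and put
$$L=K_Y+D+E+tA=K_Y+(D+taH)+(E-tE').$$

We view $L$ as a log-canonical divisor in two ways. First, $L\sim_\Q K_Y+B$
with $B=D+E+tA'$, where $A'\in|A|$ is general. This pair is dlt, and
$\lfloor B\rfloor=D+E$. Secondly, $L\sim_\Q K_Y+B^\circ$ with
$$B^\circ=(D-\eps H)+(E-tE')+H',$$
where $\eps>0$ is small and $H'\sim_\Q(\eps+ta)H$ is general with small
coefficients. This pair is klt, and $B^\circ$ is big. The steps of an $L$-MMP
preserve all these properties.

By \ref{mmp}(a), an $L$-MMP over $\bar V$ leads to a $\Q$-factorial model
$\pi:X\to\bar V$ on which $L$ is $\pi$-nef, and hence $\pi$-semiample. Let $E_X$
be the transform of $E$ on $X$.
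\end{sit}

\begin{lem}\label{lift}
Let $\xi$ be a non-zero rational $m$-canonical form.
\begin{enumerate}
\item[(a)] If $\xi\in\omega^{[m]}_{V,p}$, where $p\in P$, has poles of order at
most $m-1$ along the components of $E_X$ over $p$, then
$\xi\in\cL^{2,m}_{V,p}$. In particular, $E_X\ne0$.
\item[(b)] If $\dv\xi+m(D+taH)\ge0$ on $\pi^{-1}(\bar V\setminus P)$, then
$\dv\xi+mD\ge0$ on $Y\setminus E$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the divisor $M=\dv\xi+m(D+taH)+m(E-tE')\sim_\Q mL$ on $Y$. By
\eqref{neg}, if its transform on $X$ is effective over an open subset of
$\bar V$, then so is $M$.

In (a) this applies to a neighborhood of $p$, because $mtE'\le E$. Since the
support of $E'$ is all of $E$, the poles of $\xi$ on $Y$ over $p$ have order
less than $m$. If $E_X$ were zero, the target in Theorem \ref{ML} would thus be
zero.

In (b) it applies to $\bar V\setminus P$. The assertion follows because
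$\dv\xi+mD$ is integral and the coefficients of $mtaH$ are less than $1$.
\end{proof}

\begin{lem}\label{van}
There is a sequence of steps of an $L$-MMP $X\dashrightarrow X'$ which is an
isomorphism near $E_X$, such that $L$ is nef and big on $X'$. If $m\ge2$, then
$$H^1\big(X',\cO_{X'}(N)\big)=0\qquad\mbox{for}\quad N=mK_{X'}+mD+(m-1)E .$$
\end{lem}

\begin{proof}
The quadruple $(X,B,H,E_X)$ is split, since $(X,B)$ is dlt and $D$ and $E_X$
have disjoint images in $\bar V$. For $\lambda\gg0$ the divisor $L+\lambda H$ is
nef on $X$. By \ref{mmp}(a) we can run the MMP for $(X,B^\circ)$ with scaling of
a general divisor $G\sim_\Q\lambda H$. Each of its extremal rays $\rho$
satisfies $L\cdot\rho<0$ and $(L+sH)\cdot\rho=0$ for some $s>0$. Hence
$H\cdot\rho>0$.

By Lemma \ref{key}, all steps are isomorphisms near $E_X$, and the program
cannot end with a Mori fiber space. So it ends with a model $X'$ on which $L$
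is nef. In particular, $K_Y+D+E+tA$ is pseudoeffective. The same argument
applies to $t/2$ in place of $t$. As $A$ is big, it follows that $L$ is big.

Now write $N=K_{X'}+\Theta+(m-1)L$, where
$$\Theta=D-(m-1)taH+(m-1)tE' .$$
For $m\ge2$ the divisor $\Theta$ is supported on $\lfloor B\rfloor$ and has
coefficients in $(0,1)$. Since $(X',B)$ is $\Q$-factorial and dlt,
$(X',\Theta)$ is klt. The Kawamata-Viehweg theorem gives the vanishing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ML}]
Let forms $\eta_p\in\omega^{[m]}_{V,p}$, $p\in P$, be given, and let first
$m\ge2$. The models $X$ and $X'$ agree near $E_X$. So for $k\gg0$ the forms
$\eta_p$ define a global section of the sheaf $\cO_{X'}(N+kE)/\cO_{X'}(N)$,
which is supported on $E_X$. By Lemma \ref{van} this section lifts to a form
$\eta\in H^0(X',\cO_{X'}(N+kE))$.

If $\eta\ne0$, then the divisor $\dv\eta+m(D+E+tA)+kE\sim_\Q mL+kE$ is effective
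on $X'$. The steps leading from $X$ to $X'$ are $(mL+kE)$-non-positive, because
the contracted curves do not meet $E_X$. Hence this divisor is effective on $X$
as well. By Lemma \ref{lift}(b), $\eta$ is a section of $mK_Y+mD$ over
$Y\setminus E$. By Lemma \ref{lift}(a), $\eta-\eta_p\in\cL^{2,m}_{V,p}$ for all
$p\in P$.

For $m=1$ we write $K_Y+D=K_Y+(D-\eps H)+\eps H$ and obtain
$H^1(Y,\cO_Y(K_Y+D))=0$. So the lifting can be done on $Y$ itself.
\end{proof}

\subsection{Polynomial curves and log-terminal singularities}

\begin{proof}[Proof of Theorem \ref{A}]
Take $P=\{p\}$, and let $E_j$ be the components of $E$. Choose
$\eta\in\omega^{[m]}_{V,p}\setminus\cL^{2,m}_{V,p}$ and a non-zero function
$g\in\fm_p$. The rational number
$$\max_j\ \frac{-\ord_{E_j}\eta-m}{\ord_{E_j}g}$$
is non-negative; write it as $l/k$ with $k\ge1$. The $km$-canonical form
$g^l\eta^k$ has poles of order at most $km$ along all $E_j$, with equality for
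some $j$. By Theorem \ref{ML} it differs by an $L^2$-form from a section $\xi$
of $km(K_Y+D)$ over $Y\setminus E$. Then $\xi$ is a non-zero section of
$km(K_Y+D+E)$ over $Y$. Thus $\bar k(V\setminus\{p\})\ge0$.

Under $(*)$, a general point of $Y\setminus(D\cup E)$ lies on a polynomial
curve, so that $\bar k(V\setminus\{p\})=-\infty$ by \cite[1.10(b)]{FlZa}.
Finally, a $\C_+$-action fixes the isolated singular point $p$. If it is
non-trivial, its general orbits show that $(*)$ holds.
\end{proof}

\begin{cor}
If a normal affine variety $V$ has an isolated singular point $p$ with
$\delta_m(V,p)\ne0$ for some $m$, then $V\times\C^k\cong V'\times\C^k$ implies
$V\cong V'$.
\end{cor}

\begin{proof}
We have $\bar k(V_{\rm reg})\ge\bar k(V\setminus\{p\})\ge0$. The cancellation
theorem of Iitaka and Fujita \cite{IiFu} gives $V_{\rm reg}\cong V'_{\rm reg}$.
This suffices, as $V$ and $V'$ are normal and affine.
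\end{proof}

Theorem \ref{ML} also bounds the singularities of projective varieties.

\begin{cor}
Let $\bar V$ be a normal projective variety with a very ample divisor $H_0$, and
let $P$ be its set of isolated singular points. Then for all $m\ge1$
$$\sum_{p\in P}\delta_m(\bar V,p)\ \le\
h^0\big(\bar V,\cO_{\bar V}(mK_{\bar V}+mH_0)\big).$$
For a hypersurface of degree $d$ in $\pP^{n+1}$ the bound is
$h^0(\bar V,\cO_{\bar V}(m(d-n-1)))$. It is attained by the cone over a smooth
hypersurface.
\end{cor}

\begin{proof}
Choose $H_0$ disjoint from $P$ and apply Theorem \ref{ML} to
$\bar V\setminus H_0$. The last assertion is the formula for $\delta_m$ in
\cite[1.9]{FlZa}.
\end{proof}

\section{Affine varieties that are not of log-general type}

\subsection{A criterion for cones}
Theorems \ref{C} and \ref{D} will be deduced from the following result.

\begin{thm}\label{pairs}
Let $V$ be a normal affine variety of dimension $n\ge2$, and let $\Delta$ be a
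$\Q$-divisor on $V$ with coefficients in $[0,1)$. Let $P\ne\emptyset$ be a
finite set near which $K_V+\Delta$ is $\Q$-Cartier and $\Nklt(V,\Delta)=P$. Let
$\Sigma$ be the union of $\Supp\Delta$ and of those irreducible components of
$\Sing V$ that meet $P$. If $\bar k(V\setminus\Sigma)<n$, then the following
hold.
\begin{enumerate}
\item[(a)] $P$ consists of a single point $p$, and $V$ is conical at $p$ by
means of a morphism $\varphi:W\to V$.
\item[(b)] Every prime divisor of $W$ contained in $\varphi^{-1}(\Sigma)$ is
$\C^*$-invariant.
\item[(c)] If $V\setminus\{p\}$ is smooth, then $\varphi$ is an open embedding.
If moreover $\Cl V$ is a torsion group, then $\varphi$ is an isomorphism.
\end{enumerate}
\end{thm}

The proof is given in Lemmas \ref{start}--\ref{open}.

\begin{nota}
Note that $P\subseteq\Sigma$. We keep the notation \ref{comp}, and we choose
$\sigma$ to be an isomorphism over $V_{\rm reg}\setminus\Sigma$ and such that
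$D\cup\sigma^{-1}(\Sigma)$ is an SNC divisor. Let $\tilde\Delta$ be the strict
transform of $\Delta$, and let $\Gamma$ be the sum of the components of this SNC
divisor that do not occur in $D+E+\tilde\Delta$. From now on
$$B=D+E+\tilde\Delta+c\,\Gamma .$$
Here the rational number $c\in(0,1)$ is so close to $1$ that
\begin{equation}\label{disc}
K_Y+B\ \ge\ \sigma^*(K_V+\Delta)\quad
\mbox{over a punctured neighborhood of $P$.}
\end{equation}
This is possible because $(V,\Delta)$ is klt there. As $Y\setminus\Supp B$ is a
resolution of $V\setminus\Sigma$, the divisor $K_Y+B$ is not big.
\end{nota}

\subsection{Construction of a $\pP^1$-fibration}

\begin{lem}\label{start}
The pair $(Y,B)$ has a log-canonical model $\pi:X_0\to\bar V$ over $\bar V$, and
$(X_0,B,H,C)$ is split for $C=\pi^{-1}(P)$. For $p\in P$ the fiber $\pi^{-1}(p)$
is a point if $(V,\Delta)$ is lc at $p$, and a divisor otherwise.
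\end{lem}

\begin{proof}
We have to check that the log-canonical algebra of $(Y,B)$ over $\bar V$ is
finitely generated, which is a local question on $\bar V$. Over
$\bar V\setminus P$ the pair $(Y,B-\eps H)$ is klt for small $\eps>0$, and $H$
is a pullback from $\bar V$. So \ref{mmp}(a) applies. Near $P$, by \eqref{disc},
the algebra does not change in sufficiently divisible degrees if $c$ is replaced
by $1$. So \ref{mmp}(c) applies. Thus $X_0$ exists. The pair $(X_0,B)$ is lc,
$K_{X_0}+B$ is $\pi$-ample, and every prime divisor of $X_0$ comes from $Y$.

Over $\bar V\setminus P$ the pair $(X_0,B-\eps H)$ is klt, so that there
$\Nklt(X_0,B)=\Supp H$. Near $P$, the map $\pi$ is an isomorphism exactly over
the points where $(V,\Delta)$ is lc. If $p\in P$ is such a point, then
$\pi^{-1}(p)$ is a non-klt point of $(X_0,B)$. Otherwise the divisor
$\pi^*(K_V+\Delta)-(K_{X_0}+B)$, defined over a neighborhood of $p$, is supported
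in the connected fiber $\pi^{-1}(p)$ and is negative on each of its curves. So
its support is the whole fiber. This fiber therefore consists of transforms of
components of $E$, and it lies in $\lfloor B\rfloor$.
\end{proof}

\begin{lem}\label{first}
There is a sequence of $(K+B)$-non-positive steps $X_0\dashrightarrow X'$, which
is an isomorphism near $C$, and a Mori fiber space $X'\to Z'$, such that
$(X',B,H,C)$ is split, $H$ is ample over $Z'$ and $K_{X'}+B$ is numerically
trivial over $Z'$.
\end{lem}

\begin{proof}
Choose $\lambda>0$ such that $G=K_{X_0}+B+\lambda H$ is ample, and a small
rational $\eps>0$. The pair $(X_0,B-\eps H)$ is lc. The divisor
$K_{X_0}+B-\eps H$ is not pseudoeffective, since $H$ is big and $K_{X_0}+B$ is
not. By \ref{mmp}(b) there is an MMP for this pair, with scaling of a general
divisor equivalent to a large multiple of $G$, which ends with a Mori fiber
space $X'\to Z'$.

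Let $\rho_i$ be the ray contracted on the $i$-th model $X_i$, the last model
included. There is a non-increasing sequence of numbers $\mu_i>0$ such that
$$K_{X_i}+B-\eps H+\mu_iG=(1+\mu_i)(K_{X_i}+B+s_iH),\qquad
s_i=\frac{\mu_i\lambda-\eps}{1+\mu_i},$$
is nef on $X_i$ and trivial on $\rho_i$. As $s_i>-\eps$ and
$(K_{X_i}+B-\eps H)\cdot\rho_i<0$, we get $H\cdot\rho_i>0$. The preceding steps
are $(K+B+s_iH)$-non-positive, so that $K_{X_0}+B+s_iH$ is pseudoeffective.
Since $K_{X_0}+B$ is not big, $s_i\ge0$. Therefore
$$(K_{X_i}+B)\cdot\rho_i=-s_i\,H\cdot\rho_i\le0 ,$$
and Lemma \ref{key} applies to all contractions in turn.
\end{proof}

\begin{lem}\label{second}
There is a split quadruple $(X,B,H,S_0)$, with $X$ a $\Q$-factorial variety
birational to $V$, and a Mori fiber space $f:X\to Z$ with the following
properties. Put $S_\infty=\Supp H$.
\begin{enumerate}
\item[(i)] $H$ is $f$-ample and $K_X+B$ is numerically trivial over $Z$.
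\item[(ii)] $\lfloor B\rfloor=S_0+S_\infty$. Every other prime divisor of $X$ is
the transform of a prime divisor of $Y$ outside $D+E$, and has the same
coefficient in $B$.
\item[(iii)] A neighborhood of $S_0$ maps properly and birationally onto a
neighborhood of $C$ in $X_0$. Under this map $S_0$ is the preimage of $C$, and
$K_X+B$ is the pullback of $K_{X_0}+B$.
\item[(iv)] $K_X+B$ and $K_Y+B$ have the same Iitaka dimension.
\end{enumerate}
\end{lem}

\begin{proof}
Take a model of $(X',B)$ as in \ref{mmp}(d). For small $\gamma>0$ run on it the
MMP over $X'$ for the klt boundary $B-\gamma\lfloor B\rfloor$, using
\ref{mmp}(a). We obtain a birational morphism $h:X''\to X'$ from a
$\Q$-factorial variety with $K_{X''}+B=h^*(K_{X'}+B)$. Its exceptional divisors
lie in $\lfloor B\rfloor$, the pair $(X'',B-\gamma\lfloor B\rfloor)$ is klt, and
$-\lfloor B\rfloor$ is $h$-nef.

Hence $\lfloor B\rfloor=\Nklt(X'',B)$, and this set maps onto $\Nklt(X',B)$.
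Moreover, a fiber of $h$ which meets $\lfloor B\rfloor$ is contained in it.
Indeed, otherwise the fiber, being connected, would contain a curve having
positive intersection with $\lfloor B\rfloor$. It follows that
$$\lfloor B\rfloor=\Supp h^*H\ \cup\ h^{-1}(C)\qquad\mbox{on }X''.$$
Writing again $H$ for $h^*H$, the quadruple $(X'',B,H,h^{-1}(C))$ is split.

Over $Z'$ we have $K_{X''}+B-\eps H\equiv-\eps H$, which is not pseudoeffective.
By \ref{mmp}(b), for small $\eps>0$ an MMP for $(X'',B-\eps H)$ over $Z'$ ends
with a Mori fiber space $f:X\to Z$. All its rays are $H$-positive and
$(K+B)$-trivial. By Lemma \ref{key} its steps are isomorphisms near $h^{-1}(C)$.
Let $S_0$ be the image of this set in $X$. Properties (i)--(iv) now follow from
the construction and from Lemma \ref{first}.
\end{proof}

We call a prime divisor of $X$ {\em vertical} if it does not dominate $Z$.

\begin{lem}\label{sections}
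All fibers of $f$ are curves, and the general fiber is $\pP^1$. The divisors
$S_0$ and $S_\infty$ are irreducible and are sections of $f$, while all other
components of $B$ are vertical. In particular, $P$ is a single point $p$.
\end{lem}

\begin{proof}
Let $\rho$ be the ray contracted by $f$, and let $S$ be a component of $S_0$.
Choose a curve in a fiber through a point of $S$. It meets $S_\infty$, so it is
not contained in $S$. Hence $S\cdot\rho>0$, i.e.\ $S$ is $f$-ample. Exchanging
the roles of $S_0$ and $S_\infty$, we see that every component of $S_\infty$ is
$f$-ample too. A fiber of dimension at least $2$ would therefore contain a curve
lying in $S_0$. This curve would miss $S_\infty$, which is impossible.

A general fiber $F$ is a smooth curve in the smooth locus of $X$, and
$$2-2g(F)=-K_X\cdot F=B\cdot F\ \ge\ S_0\cdot F+S_\infty\cdot F\ \ge\ 2 .$$
So equality holds throughout. Thus $S_0$ and $S_\infty$ are irreducible, and they
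are finite and birational over the normal variety $Z$. The remaining components
of $B$ miss $F$. Finally, $S_0$ maps onto $P$ by \ref{second}(iii).
\end{proof}

\subsection{Construction of the grading}
Let $K=\C(Z)$. By Lemma \ref{sections} we can write $\C(V)=K(t)$, where the
divisor of $t$ on $X$ is the sum of $S_0-S_\infty$ and a vertical divisor.

\begin{lem}\label{mono}
For every vertical prime divisor $T$ of $X$ and all $a_j\in K$,
$$\ord_T\Big(\sum_j a_jt^j\Big)=\min_j\ \ord_T(a_jt^j).$$
\end{lem}

\begin{proof}
As $T$ misses the general fiber, we have $T\cdot\rho=0$. So $T$ is a union of
fibers, and $T=f^{-1}(Q)$ for a prime divisor $Q$ of $Z$. Let $z\in K$ be a
local equation of $Q$ at its generic point. Write $\ord_Tt/\ord_Tz=k/e$ in lowest
terms with $e>0$, and put $u=t^ez^{-k}$.

Over a neighborhood of the generic point of $Q$ we have
$\dv u=e(S_0-S_\infty)$. As $S_0\cap S_\infty=\emptyset$, the function $u$
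defines there a morphism to $\pP^1$. It takes both values $0$ and $\infty$ on
each fiber of $f$, and these fibers are connected. Hence $u|_T$ is
transcendental over $\C(Q)$.

Let $a_it^i$ be a term of minimal order. If $a_jt^j$ has the same order, then $e$
divides $j-i$, and $a_jt^j/a_it^i=b_ju^{(j-i)/e}$ with $b_j\in K$ a unit along
$Q$. By the transcendence of $u|_T$, the sum of these quotients does not vanish
on $T$. This proves the formula.
\end{proof}

\begin{lem}\label{cone}
The algebra $R=H^0(X\setminus S_\infty,\cO_X)$ is the coordinate ring of a cone
$W$, and $\cO(V)\subseteq R\subseteq\cO_{V,p}$. The induced morphism
$\varphi:W\to V$ satisfies {\rm (a)} and {\rm (b)} of Theorem \ref{pairs}.
\end{lem}

\begin{proof}
The algebra $R$ consists of those $g\in K[t]$ that satisfy $\ord_Tg\ge0$ for all
vertical $T$. By Lemma \ref{mono} it is graded, with $R_j=R\cap Kt^j$. The
elements of $R_0$ have no poles on $X$, so $R_0=\C$.

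By \ref{second}(ii) and (iii), every prime divisor of $X$ other than $S_\infty$
has a center on $V$. Hence $\cO(V)\subseteq R$. By \ref{second}(iii), arbitrarily
small neighborhoods of $S_0$ are proper and birational over neighborhoods of the
normal point $p$. Hence $R\subseteq\cO_{V,p}$.

Take the subalgebra of $R$ generated by the homogeneous components of a finite
set of generators of $\cO(V)$, and let $R'$ be its normalization. This is a
finitely generated graded algebra with
$\cO(V)\subseteq R'\subseteq R\subseteq\cO_{V,p}$. Its elements of positive
degree vanish along $S_0$, so that $\fm_p\cap R'=R'_+$. It follows that
$\cO_{V,p}$ is the local ring of the cone $W=\Spec R'$ at its vertex. A
homogeneous element of $R$ is thus regular at the vertex. Its polar locus on $W$
is closed and invariant, and is therefore empty. So $R=R'$, and (a) is proved.

The Krull domain $R$ is the intersection of the valuation rings of the prime
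divisors of $X\setminus S_\infty$. Therefore every prime divisor of $W$ is the
transform of one of them, say $T$ \cite[Thm.\ 12.3]{Ma}. We have $T\ne S_0$,
since the center of $S_0$ is the vertex and $n\ge2$. If $T$ lies over $\Sigma$,
then it is a component of $B$ by \ref{second}(ii), and so it is vertical. By
Lemma \ref{mono} its ideal in $R$ is homogeneous. This proves (b).
\end{proof}

\begin{lem}\label{open}
Assertion {\rm (c)} of Theorem \ref{pairs} holds.
\end{lem}

\begin{proof}
Let $V\setminus\{p\}$ be smooth. A prime divisor contracted by $\varphi$ is the
transform of a $\sigma$-exceptional divisor, and so it lies over $\Sigma$. By (b)
it is invariant and passes through the vertex. This is impossible, as $\varphi$
is an isomorphism there.

Thus the birational morphism $\varphi$ contracts no divisor. By the purity of the
exceptional locus \cite[II.4.4]{Sh}, $\varphi^{-1}$ is regular at all points of
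$\varphi(W)\setminus\{p\}$. It is regular at $p$ too, so $\varphi$ is an open
embedding.

As $W$ is affine, $V\setminus W$ has pure codimension $1$ or is empty. If $\Cl V$
is torsion, this set is the zero set of a function $g\in\cO(V)$. Then $g$ is a
unit of $R$ and hence a constant. So $W=V$. This completes the proof of Theorem
\ref{pairs}.
\end{proof}

\subsection{Isolated singularities and hypersurface complements}
Recall that a variety of log-general type has a finite automorphism group
\cite[Ch.\ 11]{Ii}.

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $V$ is conical at $p$, and let $o$ be the vertex of $W$. Since
$\varphi^{-1}$ is regular at $p$, we have $\varphi^{-1}(p)=\{o\}$. The dominant
morphism $W\setminus\{o\}\to V\setminus\{p\}$ and the $\C^*$-action give
$\bar k(V\setminus\{p\})\le\bar k(W\setminus\{o\})<n$.

Conversely, if $\bar k(V\setminus\{p\})<n$, then Theorem \ref{pairs} applies
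with $\Delta=0$ and $\Sigma=P=\{p\}$. It only remains to compute
$\bar k(V\setminus\{p\})$. Here $B=D+E$, so by \ref{second}(iv) this number is
the Iitaka dimension of $K_X+B$. By the contraction theorem,
$K_X+B\sim_\Q f^*M$ for a $\Q$-Cartier divisor $M$ on $Z\cong S_0$. By
\ref{second}(iii), $M$ is the pullback of an ample divisor under the surjection
$S_0\to\pi^{-1}(p)$. Hence $\bar k(V\setminus\{p\})=\dim\pi^{-1}(p)$, and we
conclude by Lemma \ref{start}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $f$ is weighted homogeneous, then $\C^*$ acts non-trivially on
$\C^n\setminus F$, so that $\bar k(\C^n\setminus F)<n$.

For the converse, let $p$ be the given singular point and let $\theta<1$ be its
log-canonical threshold. Theorem \ref{pairs} applies to $V=\C^n$,
$\Delta=\theta F$ and $P=\{p\}$, with $\Sigma=F$. It provides a positive grading
of the polynomial ring, with vertex $p$, for which the ideal $(f)$ is
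homogeneous. Then $f$ itself is homogeneous. A homogeneous basis of
$\fm_p/\fm_p^2$ lifts to $n$ homogeneous generators of the ring. These are the
required coordinates.
\end{proof}

\begin{cor}
Let $V$ be a normal affine variety, and let $P$ be the set of its isolated
singular points that are $\Q$-Gorenstein and not log-terminal. Suppose that $P$
contains two points, or a point which is not a quasihomogeneous singularity.
Then $V\setminus P$ is of log-general type, and the group $\Aut V$ is finite.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{pairs}(a) with $\Delta=0$. The
second one follows because $\Aut V$ acts faithfully on $V\setminus P$.
\end{proof}

\begin{exa}\label{fermat}
Give $x_i$ the weight $1/p_i$, and consider an irreducible polynomial
$$f=x_1^{p_1}+\dots+x_N^{p_N}+g,\qquad N\ge3,\qquad
\sum_{i=1}^N\frac1{p_i}\le1,$$
where all monomials of $g$ have weight $>1$. The origin is an isolated normal
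Gorenstein singularity of $\{f=0\}$. It is not log-terminal, as the weighted
blowup shows. We apply our results to the normalization $V$ of this
hypersurface.

By Theorem \ref{A}, the non-constant polynomial solutions of $f=0$ without a
common zero do not cover a dense open subset. If $f$ does not lie in its local
Jacobian ideal, as for $x^2+y^3+z^7+yz^5$, then the singularity is not
quasihomogeneous. In this case $V\setminus\{0\}$ is of log-general type, whatever
its behavior at infinity.
\end{exa}

\begin{rem}
In case (i) of Theorem \ref{C}, the conjectures of Lang and Vojta predict that
all polynomial curves and all entire curves in $V\setminus\{p\}$ lie in one
proper subvariety. For surfaces a proof is given in the recent preprint
\cite[Thm.\ 1.2]{GHX}. Our results do not depend on it.
\end{rem}

The next example shows that, in Theorem \ref{C}, the assumptions on $(V,p)$
cannot be weakened to the non-vanishing of some $\delta_m$.

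\begin{exa}\label{nonG}
Let $W\subseteq\C^N$ be the cone over a projectively normal abelian surface, with
vertex $o$. Its canonical sheaf is generated by a form $\omega$ with simple poles
along the divisor at infinity and along the exceptional divisor over $o$. Let
$\Lambda\subseteq W$ be an irreducible curve through $o$ which is not a ruling,
and whose closure meets the hyperplane at infinity transversally. For $k\gg0$ let
$g:W\to\C^r$ be given by a basis of the polynomials of degree $\le k$ that vanish
on $\Lambda$. It embeds $W\setminus\Lambda$.

At a point of $\bar\Lambda$ at infinity, choose local coordinates $x,y,u$ on
$\bar W$ such that $\bar\Lambda=\{x=y=0\}$ and $u=0$ is the divisor at infinity.
The base ideal of $g:\bar W\dashrightarrow\pP^r$ is supported at these points,
where it equals $(x,y,u^k)$. Blow it up, and let $U$ be the preimage of $\C^r$.
Then $U$ is the union of $W$ and of finitely many affine planes, given by $u=0$ in
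the smooth charts with coordinates $x/u^k$, $y/u^k$, $u$. The only complete curve
in $U$ is the closure of $\Lambda$. So the Stein factorization of the proper map
$U\to\C^r$ contracts just this curve, to a point $p$ of a normal affine threefold
$V$, and $V\setminus\{p\}$ is smooth.

The form $\omega$ is regular on $V\setminus\{p\}$ and is not $L^2$ at $p$. Thus
$\delta_1(V,p)\ne0$. As $\Lambda$ has codimension $2$,
$$\bar k(V\setminus\{p\})\le\bar k(W\setminus\Lambda)=\bar k(W\setminus\{o\})=0.$$
However, $V$ is not conical at $p$. Otherwise the general orbits of the new
$\C^*$-action, being rational curves, would be rulings of $W$, with limit points
$o$ and $\infty$. So the standard action on $\C(W)$ would preserve $\cO_{V,p}$.
It would then preserve the preimage $\Lambda$ of $p$ in $W$, which is not the
case.
\end{exa}

Our arguments use in an essential way that the non-klt locus stays away from
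infinity. We do not know the answer to the following question.

\begin{que}
Let $V$ be a normal $\Q$-Gorenstein affine variety, and let $Z$ be an irreducible
component of positive dimension of the locus where $V$ is not log-terminal. Is
$\bar k(V_{\rm reg})\ge\bar k(Z)$?
\end{que}

\end{document}
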